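\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Excess intersection multiplicities without a ground field}
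\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Samuel's multiplicity of an excess component of an intersection to regular arithmetic schemes. To this end we construct a ``Segre class of the diagonal'', although no suitable product of schemes exists. We prove that the multiplicity is symmetric and positive, and that it agrees with the multiplicities of Samuel and Serre where those apply. As applications, we obtain a criterion of multiplicity one and show that the multiplicity of a primary ideal $I$ of a regular local ring $R$ depends only on the ring $R/I$.
\end{abstract}

\tableofcontents

\section{Introduction}
Given two subvarieties $V$ and $W$ of a smooth variety $X$ over a field, one can attach a multiplicity to every irreducible component $Z$ of $V\cap W$, whether or not $Z$ has the expected dimension. Following Samuel \cite{sam}, one takes the multiplicity along $Z$ of the ideal of the diagonal in $V\times W$. This is the coefficient of $[Z]$ in the class
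\begin{equation}\label{classical}
c(T_X)\cap s(V\cap W,V\times W).
\end{equation}
These numbers are the starting point of the theory of improper intersections (see \cite{atw}, \cite{fov}).

On a regular scheme of mixed characteristic there is no product $V\times W$ of the right dimension. Serre's Tor formula \cite{se} avoids the product, but it deals only with proper components: on an excess component it gives zero (\cite{ro}, \cite{gs}). The product over $\Z$ gives wrong answers (see Example \ref{relative}). To our knowledge, the problem of extending the other half of Samuel's theory, the one for excess components, has remained open, even for unramified regular local rings.

The main result of this paper is such an extension. For subvarieties $V$, $W$ of a regular scheme $X$, quasi-projective over an excellent Dedekind domain, we construct a canonical class $\sigma(V,W)\in A_*(V\cap W)_{\Q}$ which plays the role of (\ref{classical}). The coefficient $i(Z;V,W)$ of a component $Z$ is symmetric in $V$ and $W$, and it does not change when $X$ is embedded in a larger regular scheme. It is Samuel's multiplicity over a perfect field and Serre's multiplicity when $Z$ is proper. For every component we prove that
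\begin{equation}\label{bound}
i(Z;V,W)\geq e(\oo_{V,Z})\,e(\oo_{W,Z}).
\end{equation}
One point is not settled. If $Z$ has residue characteristic $p$, we prove that $i(Z;V,W)$ lies in $\Z[1/p]$, but we prove that it is an integer only in the cases listed in Remark \ref{integer}.

Several of our ideas come from earlier work. Replacing $V$ by a regular alteration and exploiting the positivity of its normal bundle is Gabber's method for Serre's non-negativity conjecture (see \cite{be}). The positivity of Serre's multiplicity was recently proved by OpenAI \cite{oa}. That proof was simplified by Ma, and Lau \cite{lau} gave another one based on Gabber's method. These results concern proper components. We do not use them, and we claim no priority for the proper case of (\ref{bound}), which goes back to Serre for unramified rings. For proper components the Tor formula guarantees that the alteration plays no role. For excess components this has to be proved, and we deduce it from the invariance of normal cones under tangent vectors. Over a field this invariance is the basis of the intrinsic normal cone of Behrend and Fantechi (\cite{bf}, Section 3), and it is proved with derivations. Our proof uses arcs instead, which appear in the description of the cone in \cite{bf}, Section 4.

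In Section 2 we prove the invariance and use it to compare the Segre classes of a scheme in two regular schemes. We also extend Gabber's lemma on normal bundles to all regular local rings. In Section 3 we construct $\sigma(V,W)$ and show that it is independent of choices. In Section 4 we prove the comparisons with the classical multiplicities and the inequality (\ref{bound}). The last section contains the applications.

\paragraph{Notation and conventions.}
Schemes are Noetherian and separated. A subvariety is an integral closed subscheme. We use Chow groups of schemes of finite type over a regular base, as in \cite{f}, Section 20.1. Thus dimension means relative dimension, up to a constant shift, and the results of \cite{f}, Chapters 2--6, on Chern classes, Segre classes and Gysin maps are available. We write $C_{Y/M}$ for the normal cone of a closed embedding and $s(Y,M)$ for its Segre class. Pull-backs of vector bundles are usually omitted from the notation. We write $e(I)$ for the Hilbert--Samuel multiplicity of an ideal primary to the maximal ideal, and $e(A)$ for the multiplicity of a local ring.

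\section{Preliminaries}
\subsection{Normal cones in regular schemes}
Let $(R,\m,k)$ be a regular local ring and let $J\subset\m$ be an ideal. The closed fibre of the normal cone of $J$ is
$$C=\Spec\bigoplus_{j\geq0}J^j/\m J^j\ \subset\ L=\Spec\Sym(J/\m J).$$
The inclusion $J\subset\m$ induces a linear map from the Zariski tangent space $T=\Spec\Sym(\m/\m^2)$ to $L$.

\begin{lemma}\label{invariance}
The set $C(\bar k)$ is stable under translation by the image of $T(\bar k)$.
\end{lemma}
\begin{proof}
There is a flat local extension $R\to R'$ with $R'$ complete, $\m R'$ maximal and residue field $\bar k$. The ring $R'$ is regular, and the formation of $C$, $L$ and $T$ commutes with this extension. So we may assume that $R$ is complete and $k=\bar k$. We may also assume $J\neq0$, so that $C$ has non-zero points. It is enough to show that for each non-zero $\xi\in C(k)$, the span of $\xi$ and the image of $T$ lies in $C$.

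\textit{Step 1.} The line through $\xi$ is a closed point of the blow-up of $J$. In the completed local ring of this point, $J$ is generated by a non-zero-divisor. Choose a one-dimensional quotient domain in which this element is non-zero, and normalize it. We obtain a local homomorphism $\gamma:R\to O$ to a complete discrete valuation ring with residue field $k$. Let $\varpi$ be a uniformizer and write $JO=(\varpi^\nu)$. Up to a non-zero scalar, $\xi$ is the linear form which sends $f\in J$ to the residue of $\gamma(f)/\varpi^\nu$.

\textit{Step 2.} Extend $\gamma$ to a surjection $R[[t]]\to O$ by $t\mapsto\varpi$. Let $x_1,\dots,x_n$ be regular parameters of $R$. Choose $u_i\in R[[t]]$ such that $z_i=x_i-tu_i$ lies in the kernel. Then $z_1,\dots,z_n,t$ are regular parameters of $R[[t]]$. The quotient $R[[t]]/(z_1,\dots,z_n)$ is a discrete valuation ring which surjects onto $O$, so it is equal to $O$. Therefore $J$ is contained in the parameter ideal
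$$\mathfrak a=(z_1,\dots,z_n,t^\nu).$$
The closed fibre of the normal cone of $\mathfrak a$ is the whole affine space $\A^{n+1}_k$. The inclusion $J\subset\mathfrak a$ thus gives a linear map $\A_k^{n+1}\to L$ with image in $C$.

Let us compute this map. Write $f\in J$ as $f=\sum a_iz_i+bt^\nu$. The images of the $n+1$ basis vectors are the linear forms sending $f$ to the residues $\bar a_1,\dots,\bar a_n,\bar b\in k$. Applying $\gamma$ shows that the last form is a non-zero multiple of $\xi$. Setting $t=0$ shows that $f\equiv\sum\bar a_ix_i$ in $\m/\m^2$, so the first $n$ forms span the image of $T$.
\end{proof}

The next theorem is well known when $M$ and $N$ are smooth over a field (see \cite{f}, Example 4.2.6).

\begin{theorem}\label{segre}
Let $Y\subset M\subset N$ be closed embeddings, with $M$ and $N$ regular and connected. Let $H$ be the normal bundle of $M$ in $N$ and let $m$ be its rank. Then
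\\(i) $\dim (C_{Y/N})_y=\dim (C_{Y/M})_y+m$ for every $y\in Y$;
\\(ii) $s(Y,M)=c(H)\cap s(Y,N)$ in $A_*(Y)$.
\end{theorem}
\begin{proof}
We work over the base $N$ and write $n$ for its dimension. The cone $C=C_{Y/N}$ has pure dimension $n$. The inclusion of ideals $\I_M\subset\I_Y$ gives a morphism of cones $C\to H|_Y$. Let $C_0$ be the preimage of the zero section.

\textit{Step 1.} Let $y\in Y$. As $M$ is regular, the Zariski tangent space of $N$ at $y$ surjects onto the fibre $H_y$. Choose a linear section of this surjection. By Lemma \ref{invariance} it gives an identification
\begin{equation}\label{product}
(C_y)_{\rm red}\simeq((C_0)_y)_{\rm red}\times H_y .
\end{equation}
So each point of $C_0$ whose closure has dimension $l$ gives a point of $C$ whose closure has dimension $l+m$. Hence $\dim C_0\leq n-m$.

\textit{Step 2.} Consider the deformation spaces
$$\D_Y=\Spec\oo_N[t,\I_Y/t]\longrightarrow\D_M=\Spec\oo_N[t,\I_M/t].$$
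They are integral of dimension $n+1$, with fibres $C$ and $H$ over $t=0$. There is a regular embedding $j:M\times\A^1\to\D_M$ of codimension $m$, which restricts to the zero section of $H$ over $t=0$. Let $\mathcal G\subset\D_Y$ be the preimage of $M\times\A^1$. It contains the deformation space $\D'$ of $Y$ in $M$ as a closed subscheme, and it is equal to $\D'$ over $t\neq0$. Its fibre over $t=0$ is $C_0$.

Since $\mathcal G$ is locally cut out by $m$ equations, each of its components has dimension at least $n+1-m$. By Step 1 none of them lies in $C_0$. Thus $\mathcal G$ and $\D'$ have the same support, and so do $C_0$ and $C_{Y/M}$. Together with (\ref{product}) this proves (i).

It also follows that $j^![\D_Y]=[\D']$, as this can be checked over $t\neq0$. We now intersect with the divisor $t=0$. The commutativity of Gysin maps (\cite{f}, Theorem 6.4) gives
\begin{equation}\label{cycles}
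0_H^![C]=[C_{Y/M}]\quad\text{in }A_{n-m}(C_0).
\end{equation}

\textit{Step 3.} Let $q:P(C\oplus1)\to Y$ be the projective completion and let $h=c_1(\oo(1))$. The morphism $C\to H$ defines a section of $H\otimes\oo(1)$ with zero scheme $P(C_0\oplus1)$. This scheme has dimension $n-m$ and contains $C_0$ as a dense open subset. So the localized top Chern class of the section is determined by (\ref{cycles}), and we get
$$[P(C_{Y/M}\oplus1)]=\sum_{a=0}^m c_a(H)\,h^{m-a}\cap[P(C\oplus1)].$$
Multiplying by $\sum_l h^l$ and pushing forward gives
$$s(Y,M)=\sum_{a=0}^m c_a(H)\cap\sum_{l\geq m-a}q_*\big(h^l\cap[P(C\oplus1)]\big).$$
The class $q_*(h^l\cap[P(C\oplus1)])$ has dimension $n-l$. It vanishes for $l<m$, because $\dim Y\leq n-m$. Hence every inner sum is $s(Y,N)$, which proves (ii).
\end{proof}

\begin{remark}
For smooth varieties $C_{Y/N}$ is locally the product of $C_{Y/M}$ and $H$. In mixed characteristic the cones themselves depend on the embedding, as Example \ref{conormal} shows. This is why the proof works with cycles.
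\end{remark}

\subsection{Normal bundles along the closed fibre}
The following lemma is due to Gabber for ramified rings with algebraically closed residue field (see \cite{be}, or \cite{lau}, Section 4). For proper intersections one reduces to that case by a ramified base change. Excess multiplicities are not multiplicative under such a base change, so we need all regular local rings. We replace the missing derivation by a $p$-derivation, as in the Jacobian criteria of Hochster--Jeffries \cite{hj} and Saito \cite{sai}.

\begin{lemma}\label{generated}
Let $(R,\m,k)$ be a regular local ring. Let $V'\subset P=\pp^r_R$ be a regular closed subscheme, with normal bundle $E$ and closed fibre $D=V'\cap\pp^r_k$. If $k$ has characteristic $0$, then $E|_D$ is globally generated. If $k$ has characteristic $p>0$, then $F^*(E|_D)$ is globally generated, where $F$ is the absolute Frobenius of $D$.
\end{lemma}
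\begin{proof}
Let $p\geq0$ be the characteristic of $k$ and $k_0$ its prime field. Then $\bar R=R/pR$ is a $k_0$-algebra. Let $\I$ be the ideal of $V'$. For $y\in D$ let $\n$ be the maximal ideal of $\oo_{P,y}$. As $V'$ is regular, the fibre $E^\vee(y)=\I_y/\n\I_y$ is a subspace of $\n/\n^2$.

\textit{Step 1.} Every derivation $\oo_P\to\oo_{\pp^r_k}$ induces a linear map $\I\to\oo_D$, that is, a section of $E|_D$. We use two kinds of derivations: the global vector fields on $\pp^r_k$, and the derivations $\bar R\to k$, acting on the second factor of $\pp^r_{\bar R}=\pp^r_{k_0}\times\Spec\bar R$. Since $k_0$ is perfect, the differential
$$\n/(\n^2+(p))\longrightarrow\big(\Omega_{\pp^r_k/k}\otimes k(y)\big)\oplus\big((\Omega_{\bar R/k_0}\otimes k)\otimes_kk(y)\big)$$
is injective (\cite{ma}, Theorems 25.2 and 26.9). Our derivations have no common kernel on the right-hand side. So the common kernel $K\subset E^\vee(y)$ of our sections lies in the span of the class of $p$ in $\n/\n^2$. If $p\in\m^2$, in particular if $p=0$, then $K=0$ for all $y$ and $E|_D$ is globally generated.

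\textit{Step 2.} Suppose $p\notin\m^2$. Then $\hat R$ is a power series ring over a Cohen ring $O$ of $k$, so we have a local homomorphism $R\to O$. The ring $O$ has an endomorphism lifting Frobenius (\cite{ma}, Section 29). Raising the homogeneous coordinates to the $p$-th power extends it to a lift $\varphi$ of Frobenius on $\pp^r_{O/p^2}$. The formula $\varphi(f)=f^p+p\,\delta(f)$ defines a map of sheaves $\delta:\oo_P\to\oo_{\pp^r_k}$, with
$$\delta(p)=1,\qquad\delta(fg)=f^p\delta(g)+g^p\delta(f),\qquad\delta(f+g)\equiv\delta(f)+\delta(g)\bmod (fg).$$
Hence $\delta$ induces an additive, $p$-linear map $\I\otimes\oo_D\to\oo_D$, that is, a section of $F^*(E|_D)$.

The Frobenius pull-backs of the sections of Step 1 have common kernel $F^*K$ at $y$. If $K\neq0$, it is spanned by an element $f=ap+b$ of $\I_y$, with $a$ a unit and $b\in\n^2$. The rules above give $\delta(f)(y)=a(y)^p\neq0$. So these sections and $\delta$ together generate $F^*(E|_D)$ at $y$.
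\end{proof}

\section{Construction}
\subsection{Definition of the multiplicity}
\begin{setting}\label{setting}
Let $\Lambda$ be a field or an excellent Dedekind domain. We denote by $X$ a connected regular scheme, quasi-projective over $\Lambda$, or the spectrum of a local ring of such a scheme. We denote by $V$ and $W$ two subvarieties of $X$.
\end{setting}

\begin{definition}
A \emph{regular cover} of $V$ of degree $d$ is a regular subvariety $V'\subset\pp^r_X$ which maps onto $V$, the map being generically finite of degree $d$.
\end{definition}

We use de Jong's theorem \cite{dj} in the form given by Temkin (\cite{te}, Theorem 1.2.5): an integral scheme of finite type over $\Lambda$ has a projective regular alteration, whose degree is divisible only by residue characteristics of that scheme. Thus regular covers exist, and they can be chosen to dominate a given blow-up of $V$.

\begin{construction}\label{constr}
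Let $V'\subset\pp^r_X$ be a regular cover of $V$ of degree $d$, with normal bundle $E$. Put
$$M=\pp^r_W,\qquad Y=V'\cap M=V'\times_XW,$$
and let $\pi:Y\to V\cap W$ be the projection. The cone $C_{Y/M}$ is a closed subcone of $E|_Y$. We set
$$\sigma(V,W)=\frac1d\,\pi_*\big(c(E)\cap s(Y,M)\big)\in A_*(V\cap W)_{\Q}.$$
\end{construction}

The part of $c(E)\cap s(Y,M)$ of the expected dimension is the intersection of $C_{Y/M}$ with the zero section of $E$ (\cite{f}, Proposition 6.1). Excess components appear only in the parts of higher dimension, which the formal properties of Gysin maps do not control.

\begin{theorem}\label{main}
The class $\sigma(V,W)$ does not depend on the regular cover, and $\sigma(V,W)=\sigma(W,V)$.
\end{theorem}
\begin{proof}
Let $W'\subset\pp^{r'}_X$ be a regular cover of $W$ of degree $d'$, with normal bundle $E'$. In the regular scheme $N=\pp^r_X\times_X\pp^{r'}_X$ consider the closed subschemes
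$$M_1=\pp^r_X\times_XW',\qquad M_2=V'\times_X\pp^{r'}_X.$$
They are regular, with normal bundles $E'$ and $E$ respectively. Their intersection is $Y'=V'\times_XW'$. Applying Theorem \ref{segre} twice gives
\begin{equation}\label{symmetry}
c(E)\cap s(Y',M_1)=c(E)c(E')\cap s(Y',N)=c(E')\cap s(Y',M_2).
\end{equation}
The morphism $M_1\to M$ is proper and generically finite of degree $d'$, and $Y'$ is the preimage of $Y$. So $s(Y',M_1)$ pushes forward to $d'\,s(Y,M)$ (\cite{f}, Proposition 4.2).

Now push (\ref{symmetry}) forward to $V\cap W$ and divide by $dd'$. The left-hand side becomes $\sigma(V,W)$, computed with $V'$. In the same way the right-hand side becomes $\sigma(W,V)$, computed with $W'$. The two covers were chosen independently, so both statements follow.
\end{proof}

\begin{definition}
Let $Z$ be an irreducible component of $V\cap W$. The \emph{intersection multiplicity} $i(Z;V,W)$ is the coefficient of $[Z]$ in $\sigma(V,W)$. The component is \emph{proper} if $\dim\oo_{V,Z}+\dim\oo_{W,Z}=\dim\oo_{X,Z}$. Otherwise it is an \emph{excess} component, and the left-hand side is the smaller one \cite{se}.
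\end{definition}

\begin{remark}\label{local}
Construction \ref{constr} commutes with localization on $X$. So to compute $i(Z;V,W)$ we may assume that $X=\Spec R$, with $(R,\m,k)$ local, and that $Z$ is the closed point $x$. Then
\begin{equation}\label{formula}
d\cdot i(x;V,W)=\int c(E)\cap s(Y,M),
\end{equation}
where $\int$ is the degree over $k$ of the zero-dimensional part. In particular, the multiplicity is defined on every regular scheme of finite type over $\Lambda$.
\end{remark}

\subsection{Two examples}
If $V$ is regular we can take $V'=V$ and $r=0$. Then, in the setting of Remark \ref{local},
\begin{equation}\label{regularV}
i(x;V,W)=e(\I_V\oo_{W,x}).
\end{equation}
In the examples below $X=\Spec\Z_p[y,z]$ and $x$ is the point $(p,y,z)$. Both $V$ and $W$ are curves, so $x$ is an excess component.

\begin{example}\label{relative}
Let $V$ and $W$ have ideals $(y^2-p,z)$ and $(z^2-p,y)$. They cross transversally on the regular surface $p=y^2+z^2$, and (\ref{regularV}) gives $i(x;V,W)=1$. On the other hand, the ideal of the diagonal in $V\times_{\Z_p}W$ is the maximal ideal of $\Z_p[y,z]/(y^2-p,z^2-p)$, which has multiplicity $2$.
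\end{example}

\begin{example}
Let $V$ and $W$ be the cusps with ideals $(y^2-p^3,z)$ and $(y^2-p^3,z-p^2)$. Both have normalization $\Spec O$, where $O=\Z_p[\varpi]$ and $\varpi^2=p$. We embed $V'$ in the affine line over $X$ by the equations $s^2=p$, $y=ps$, $z=0$. By the proof of Theorem \ref{main}, $i(x;V,W)$ is the multiplicity of the ideal
$$(s^2-\varpi^2,\ \varpi^2(s-\varpi),\ \varpi^4)\subset O[s].$$
Put $u=s-\varpi$ and $v=s+\varpi$. For odd $p$ this ideal is locally $(uv,u^3,v^4)$, and $i(x;V,W)=7$. For $p=2$ it is $(u,\varpi^2)^2$, and $i(x;V,W)=8$.
\end{example}

\section{Basic properties}
We first check that the definition extends the classical ones. Then we prove positivity.

\begin{theorem}\label{comparison}
Let $X$, $V$, $W$ be as in Setting \ref{setting}, and let $Z$ be a component of $V\cap W$.
\\(i) (Change of ambient scheme) If $X$ is closed in another such scheme $X^+$, with normal bundle $H$, then the class computed in $X^+$ is $c(H)\cap\sigma(V,W)$. In particular $i(Z;V,W)$ is the same in $X$ and in $X^+$.
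\\(ii) (Samuel's multiplicity) If $X$ is smooth over a perfect field, then $\sigma(V,W)$ is the class (\ref{classical}).
\\(iii) (Serre's multiplicity) If $Z$ is proper, then
$$i(Z;V,W)=\sum_j(-1)^j\,\mathrm{length}\,\mathrm{Tor}_j^{\oo_{X,Z}}(\oo_{V,Z},\oo_{W,Z}).$$
\end{theorem}
\begin{proof}
(i) The same $V'$ is a regular cover in $\pp^r_{X^+}$. The schemes $M$ and $Y$ do not change, and the new normal bundle is an extension of $H$ by $E$.

(ii) We use the notation of the proof of Theorem \ref{main}. The covers $V'$ and $W'$ are smooth, and $Y'$ is closed in both of the smooth schemes $M_1$ and $V'\times W'$. By \cite{f}, Example 4.2.6,
$$c(T_{M_1})\cap s(Y',M_1)=c(T_{V'})c(T_{W'})\cap s(Y',V'\times W').$$
In $K^0(Y')$ we have $T_{M_1}=T_{\pp^r}+T_{W'}$ and $E=T_{\pp^r}+T_X-T_{V'}$. Hence
$$c(E)\cap s(Y',M_1)=c(T_X)\cap s(Y',V'\times W').$$
The scheme $Y'$ is the preimage of $V\cap W\subset V\times W$, and $[V'\times W']$ pushes forward to $dd'[V\times W]$. Pushing forward and dividing by $dd'$ gives the claim.

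(iii) We localize as in Remark \ref{local}. Write $\chi$ for the Euler characteristic of a derived tensor product, and put $C=C_{Y/M}$. The projection formula and the vanishing theorem of \cite{ro}, \cite{gs}, followed by deformation to the normal cone, give
$$d\cdot\chi_X(\oo_V,\oo_W)=\chi_{\pp^r_X}(\oo_{V'},\oo_M)=\chi_E(\oo_{V'},\oo_C).$$
This is the first step of Gabber's argument (see \cite{be}, or \cite{lau}, Section 4).

Since $Z$ is proper, the dimension of $C$ is the rank $\rho$ of $E$. The $\m$-adic filtration of $\oo_C$ is finite. Its quotients $\mathcal F$ are sheaves of dimension at most $\rho$ on the restriction of $E$ to the closed fibre of $V'$. By Riemann--Roch for the zero section (\cite{f}, Theorem 18.3), $\chi_E(\oo_{V'},\mathcal F)$ is the degree of $0_E^![\mathcal F]_\rho$. Summing over the filtration, we find
$$\chi_E(\oo_{V'},\oo_C)=\int 0_E^![C]=\int c(E)\cap s(Y,M).$$
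We conclude by (\ref{formula}).
\end{proof}

\begin{remark}\label{integer}
By (\ref{formula}) and symmetry, the denominator of $i(Z;V,W)$ divides the degree of every regular cover of $\Spec\oo_{V,Z}$ or of $\Spec\oo_{W,Z}$. After localizing $\Lambda$, Temkin's theorem shows that the multiplicity is an integer in residue characteristic $0$, and lies in $\Z[1/p]$ in residue characteristic $p$. It is an integer in cases (ii) and (iii) above. It is also an integer when one of the two local rings has a projective resolution of singularities, for example when it has dimension at most $2$ \cite{li}. Together with (iii), this covers all components of codimension at most $6$ in $X$. We do not know whether it is always an integer.
\end{remark}

\begin{theorem}\label{positivity}
(Positivity) For every component $Z$ of $V\cap W$ we have
$$i(Z;V,W)\geq e(\oo_{V,Z})\,e(\oo_{W,Z}).$$
Equality holds if the projectivized tangent cones of $\oo_{V,Z}$ and $\oo_{W,Z}$ are disjoint.
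\end{theorem}
\begin{proof}
We localize as in Remark \ref{local}. Let $x_1,\dots,x_n$ be regular parameters of $R$, and write $e(V)$, $e(W)$ for the two multiplicities. If $V$ or $W$ is the point $x$, equality holds by (\ref{regularV}) and symmetry. So we assume that both have positive dimension.

Choose a regular cover $V'\subset P=\pp^r_X$ which dominates the blow-up of $V$ at $x$. Its closed fibre $D$ is then a Cartier divisor on $V'$. It is a closed subscheme of $Y$ with the same support. If $\I$ is the ideal of $V'$ in $P$, the ideals of $Y$ and $D$ in $M$ are $\I\oo_M$ and $\I\oo_M+\m\oo_M$. We will compare the integral (\ref{formula}) with the one for $D$.

\textit{Step 1.} We claim that
\begin{equation}\label{fibre}
\int c(E)\cap s(D,M)=d\,e(V)\,e(W).
\end{equation}
The local rings of $D$ are complete intersections, so $D$ is regularly embedded in $\pp^r_k$. Let $G$ be its normal bundle there, and let $T$ be the Zariski tangent space of $X$ at $x$. The embeddings $D\subset V'\subset P$ and $D\subset\pp^r_k\subset P$ give exact sequences
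$$0\to\oo(D)|_D\to N_{D/P}\to E|_D\to0,\qquad 0\to G\to N_{D/P}\to D\times_kT\to0.$$
Hence $c(E)=c(G)\,c(\oo(D))^{-1}$ on $D$.

The cone $C_{D/M}$ is the preimage in $N_{D/P}$ of $D\times_kC_{x/W}$ (compare \cite{lau}, Section 2). To see this, locally lift a regular sequence defining $D$ in $\pp^r_k$ to functions $g_1,\dots,g_b$ on $P$. By the fibrewise criterion they define a morphism $P\to\A^b_X$ which is flat along $D$. The schemes $D$ and $M$ are the preimages of $(x,0)$ and $\A^b_W$, and normal cones commute with flat base change. By \cite{f}, Example 4.1.6, it follows that
$$c(G)\cap s(D,M)=s(D\times_kC_{x/W})=e(W)[D].$$
Therefore
$$c(E)\cap s(D,M)=e(W)\,c(\oo(D))^{-1}\cap[D]=e(W)\,s(D,V').$$
The class $s(D,V')$ pushes forward to $d\,s(x,V)=d\,e(V)[x]$. This proves (\ref{fibre}).

\textit{Step 2.} Let $B\to M$ be the blow-up of the product of the ideals of $D$ and $Y$. Their preimages $\tilde D$ and $\tilde Y$ are effective Cartier divisors with the same support. As $D\subset Y$, we have $\tilde Y=\tilde D+\Gamma$ for an effective Cartier divisor $\Gamma$. The equality $\tilde D\cdot[\tilde Y]=\tilde Y\cdot[\tilde D]$ gives
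$$\frac{[\tilde Y]}{1+\tilde Y}-\frac{[\tilde D]}{1+\tilde D}=\frac{[\Gamma]}{(1+\tilde Y)(1+\tilde D)}\quad\text{in }A_*(\tilde Y),$$
as in the residual intersection formula (\cite{f}, Section 9.2). The two terms on the left push forward to $s(Y,M)$ and $s(D,M)$.

The surjection $\I/\I^2\to\oo(-\tilde Y)|_{\tilde Y}$ makes $\oo(\tilde Y)$ a subbundle of $E$ on $\tilde Y$. Let $Q$ be the quotient bundle and put $h=c_1(\oo(-\tilde D))$. From (\ref{formula}) and (\ref{fibre}) we obtain
\begin{equation}\label{difference}
d\,\big(i(x;V,W)-e(V)e(W)\big)=\sum_{j,l\geq0}\int c_j(Q)\,h^l\cap[\Gamma].
\end{equation}

\textit{Step 3.} We show that each term of (\ref{difference}) is non-negative. On $B$ we have
$$\oo(-\tilde D)=\oo(-\tilde D-\Gamma)+\m\oo_B.$$
By Nakayama's lemma, $\oo(-\tilde D)=\m\oo_B$ in a neighbourhood of $\Gamma$. So $\oo(-\tilde D)|_\Gamma$ is generated by the sections $x_1,\dots,x_n$.

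Let $\Gamma_0$ be a component of $\Gamma$, with its reduced structure. It is a projective variety over $k$, and it maps to $D$. By Lemma \ref{generated}, $Q$ is globally generated on $\Gamma_0$ in characteristic $0$, and $F^*Q$ is globally generated in characteristic $p$. In the second case $c_j(F^*Q)=p^jc_j(Q)$, by the splitting principle. Products of Chern classes of globally generated bundles have non-negative degree (\cite{f}, Section 12.1). So $\int c_j(Q)h^l\cap[\Gamma_0]\geq0$, and the inequality follows.

\textit{Step 4.} It remains to show that the projectivized tangent cones meet if $\Gamma$ contains a point $z$. We may assume that $x_1$ generates $\m\oo_{V'}$ at the image of $z$. There we can write $x_j=a_jx_1+f_j$ with $f_j\in\I$. In $\oo_{B,z}$ the elements $f_j$ lie in $\m\cdot\oo(-\Gamma)$. Hence $x_1$ generates $\m\oo_{B,z}$, and $x_j/x_1$ takes the value $a_j(z)$ at $z$. The point $(1:a_2(z):\dots:a_n(z))$ therefore lies in the exceptional fibres of the blow-ups of both $V$ and $W$ at $x$.
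\end{proof}

\section{Applications}
\subsection{The criterion of multiplicity one}
\begin{corollary}
Let $Z$ be any component of $V\cap W$. Then $i(Z;V,W)=1$ if and only if $V$ and $W$ are regular, and the scheme $V\cap W$ is reduced, at the generic point of $Z$.
\end{corollary}
\begin{proof}
The conditions are sufficient by (\ref{regularV}). Conversely, suppose $i(Z;V,W)=1$. By Theorem \ref{positivity}, both $\oo_{V,Z}$ and $\oo_{W,Z}$ have multiplicity one. They are excellent domains, hence unmixed, so they are regular (\cite{na}, Theorem 40.6). Now (\ref{regularV}) gives $e(\I_V\oo_{W,Z})=1$. In a regular local ring the colength of an ideal is at most its multiplicity, so $\I_V\oo_{W,Z}$ is the maximal ideal.
\end{proof}

\subsection{Cohen presentations}
In equal characteristic, two presentations of a complete local ring as a quotient of a complete regular local ring differ only by adding variables. In mixed characteristic this fails, but the numerical invariants of the normal cone are still intrinsic. We write $\ell(I)$ for the analytic spread, that is, the dimension of the closed fibre of the normal cone.

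\begin{corollary}\label{cohen}
Let $R$ and $R'$ be arbitrary regular local rings, and let $I$ and $I'$ be proper ideals with $R/I\simeq R'/I'$. Then
$$\dim R-\ell(I)=\dim R'-\ell(I').$$
If $R/I$ is Artinian, then $e(I)=e(I')$.
\end{corollary}
\begin{proof}
We may assume that $R$ and $R'$ are complete. Put $A=R/I$. The fibre product $R\times_AR'$ is a complete Noetherian local ring, so it is a quotient of a regular local ring $S$. Let $J$ be the kernel of $S\to A$. Theorem \ref{segre}, applied to $\Spec A\subset\Spec R\subset\Spec S$, gives $\dim R-\ell(I)=\dim S-\ell(J)$. When $A$ is Artinian it also gives $e(I)=e(J)$. The same holds for $R'$.
\end{proof}

\begin{example}\label{conormal}
The Hilbert function of $I$ is not determined by $R/I$, even when $\dim R$ is fixed. We adapt an example of Koblitz (see \cite{bo}, Section 3). Let $S=\Z_2[[x_1,\dots,x_6,z]]$. Put $u=x_1x_2$, $v=x_3x_4$, $w=x_5x_6$, and
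$$J=(2,\ z^2,\ x_1^2,\dots,x_6^2,\ u+v+w),\qquad A=S/J.$$
The rings $R=S/(2)$ and $R'=S/(2-z^2)$ are regular of dimension $7$. Let $I$ and $I'$ be the images of $J$. Then $I/I^2$ and $I'/I'^2$ are the quotients of $J/J^2$ by the submodules generated by $2$ and by $2-z^2$.

Let $g=uv+uw+vw$. We have $2g=(u+v+w)^2-u^2-v^2-w^2\in J^2$. Moreover $g\notin J$. Otherwise, by homogeneity, $g$ would be the product of $u+v+w$ and a linear combination of $u,v,w$ in $\mathbb F_2[x_1,\dots,x_6]/(x_1^2,\dots,x_6^2)$. The coefficients of such a product add up to $0$, while those of $g$ add up to $1$. So the submodule generated by $2$ has smaller length than $A$.

On the other hand, $J$ is extended from $\Z_2[[x_1,\dots,x_6,z^2]]$, over which $S$ is free. Differentiation with respect to $z^2$ gives an $A$-linear map $J/J^2\to A$ which sends $2-z^2$ to $-1$. So $2-z^2$ generates a free submodule. Hence $I/I^2$ has greater length than $I'/I'^2$, although $e(I)=e(I')$.
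\end{example}

\subsection{Fulton's canonical class}
A regular scheme $M$, quasi-projective over $\Lambda$, is a local complete intersection over $\Lambda$. So it has a virtual tangent bundle $T_M\in K^0(M)$.

\begin{corollary}
Let $Y$ be a closed subscheme of a connected regular scheme $M$, quasi-projective over $\Lambda$. Then the class $c(T_M)\cap s(Y,M)\in A_*(Y)$ depends only on the $\Lambda$-scheme $Y$.
\end{corollary}
\begin{proof}
Embed $M$ as a closed subscheme of a connected smooth $\Lambda$-scheme $N$, with normal bundle $H$. Then $T_M=T_N-H$, and Theorem \ref{segre} gives
$$c(T_M)\cap s(Y,M)=c(T_N)\cap s(Y,N).$$
Two embeddings of $Y$ in smooth $\Lambda$-schemes are compared in their product over $\Lambda$, as in \cite{f}, Example 4.2.6.
\end{proof}

\end{document}
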